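\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\hn}[1]{\left\| #1 \right\|_{\mathcal H}}
\newcommand{\dist}{\operatorname{dist}}

\title{Ordinary and measurable chromatic numbers, exponential sums, and distance graphs of $\ell_p$ and other algebraic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} Let $p \ge 2$ be an integer and let $d>p$. We prove that, for every set of forbidden distances, the chromatic number of $\ell_p^d$ equals its measurable chromatic number, and that the largest density of a measurable set avoiding these distances is determined by finite subgraphs. The same holds for every rational $p>1$ in large dimensions, and for every strictly convex norm whose unit sphere is algebraic of degree $k$, provided that $d>k(k+1)/2$. It follows that in these spaces finitely many colours suffice exactly when the forbidden distances are bounded above and bounded away from zero. \end{abstract}

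\tableofcontents

\section{Introduction}

\subsection{The Hadwiger--Nelson problem and measurability} Let $\|\cdot\|$ be a norm on $\R^d$, $d \ge 2$, with unit sphere $S$, and let $D \subset (0,\infty)$ be non-empty. A set $A \subset \R^d$ \emph{avoids} $D$ if $\|x-y\| \notin D$ for all $x,y \in A$. The chromatic number $\chi_D$ is the least number of sets avoiding $D$ that cover $\R^d$, and we put $\chi_D=\infty$ if there is no finite cover. The Hadwiger--Nelson problem asks for its value when $D=\{1\}$ and the norm is Euclidean. For other norms the problem goes back to Chilakamarri (\cite{Ch91}); see \cite{ABD26} for further references.

If the sets are required to be Lebesgue measurable, we obtain the measurable chromatic number $\chi^m_D$. There is a parallel pair of densities. Let $m_D$ be the supremum of
$$ \limsup_{R \to \infty} \frac{|A \cap [-R,R]^d|}{(2R)^d} $$
over measurable sets $A$ avoiding $D$, and let
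$$ \overline{\alpha}_D=\inf_V \ \max \left\{ \frac{\# A}{\# V}: A \subset V \text{ avoids } D \right\}, $$
where $V$ runs over the finite non-empty subsets of $\R^d$. We have
\begin{equation} \label{trivial} \chi_D \le \chi^m_D \qquad \text{and} \qquad m_D \le \overline{\alpha}_D. \end{equation}
The first inequality is immediate, and the second follows by averaging $\#(A \cap (x+V))$ over $x$ in a large cube.

The measurable quantities are accessible to analysis, and their theory has usually been far ahead. In the Euclidean plane, Falconer (\cite{Fal81}) showed in 1981 that five measurable colours are needed, and it took until 2018 to remove the measurability assumption (\cite{dG18}). Sz\'ekely (\cite{Sz84}) conjectured that the two chromatic numbers of Euclidean space can differ. Recent work, described in the next section, shows that they agree in high dimensions. This paper concerns the same question for non-Euclidean norms.

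Two examples show that equality cannot hold for all norms. First take the norm $\ell_\infty$ and $D=\{3^{-j}: j \ge 0\}$. A sum of an odd number of terms $\pm 3^{-j}$ is never zero, so the line can be coloured with two colours, and the product colouring gives $\chi_D \le 2^d$. But $\chi^m_D=\infty$, since by Steinhaus' theorem a set of positive measure realizes all small distances.

Next take a typical norm in the sense of Baire category. Such a norm is strictly convex. Alon, Buci\'c and Sauermann (\cite{ABS25}, see also \cite{ABD26}, Section 2) proved that every finite set of its unit vectors, no two of them antipodal, splits into $d$ families that are linearly independent over $\Q$. For each family choose a $\Q$-linear functional equal to $1$ on it, and colour a point by the parities of the integer parts of these $d$ functionals. By compactness, $\chi_D \le 2^d$ when $D$ is the set of odd positive integers. On the other hand, $\chi^m_D=\infty$ by Theorem \ref{kolountzakis} below.

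The first sphere is algebraic but flat, and the second is curved but has no algebraic structure. This leaves the following question.

\begin{problem} \label{problem} Let the norm be strictly convex with a piecewise algebraic unit sphere, for instance
$$ \|x\|_p={(|x_1|^p+\dots+|x_d|^p)}^{\frac{1}{p}} $$
with $p>1$ rational. Does equality hold in (\ref{trivial})? \end{problem}

We show that it does, for every $D$, once the dimension is large enough in terms of $p$ or of the degree.

\section{Previous results}

For the Euclidean norm, Davies (\cite{Da26}) recently proved the following theorem.

\begin{theorem} \label{davies} Let the norm be Euclidean and let $d \ge 4$. If $D$ is finite and the squares of its elements are rational, then $\chi_D=\chi^m_D$ and $\overline{\alpha}_D=m_D$. \end{theorem}

For $d \ge 5$ he also shows that the rational points already determine both quantities. The unit distance graph of Euclidean three-space is treated by Koshelev, Kupavskii and Voronov (\cite{KKV26}), and a transfer from arbitrary to measurable colourings of the hyperbolic plane is proved in \cite{Hyp26}. For the Euclidean plane, where the lower bound for arbitrary colourings is now six, see \cite{OAI26}.

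In all these settings a sphere is an orbit of a group of isometries. The proof of Theorem \ref{davies}, for example, averages over rotations and uses the arithmetic of quaternions. If $p \ne 2$, then $\ell_p^d$ has only finitely many linear isometries. We know of no earlier result of this type for a strictly convex norm that is not Euclidean.

The measurable theory does not depend on symmetry in this way. Kolountzakis (\cite{Ko04}) extended the large distance theorem of Furstenberg, Katznelson and Weiss (\cite{FKW90}) as follows.

\begin{theorem} \label{kolountzakis} Suppose that the unit ball of $\|\cdot\|$ is not a polytope. If $A \subset \R^d$ is measurable and has positive upper density, then $\{\|x-y\|: x,y \in A\}$ contains all sufficiently large numbers. \end{theorem}

Statements of this kind for arbitrary colourings have proved much harder. The existence of a monochromatic odd distance in every finite colouring of the Euclidean plane, for instance, was established only in \cite{Da24}.

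\section{Main results of this paper}

\subsection{Equality of the ordinary and the measurable quantities}

We measure the complexity of a sphere in the following way.

\begin{definition} The \emph{weight} of a real polynomial is the sum of those $j \ge 1$ for which its homogeneous part of degree $j$ is non-zero. A norm has \emph{weight at most $K$} if $S$ is covered by the zero sets of finitely many non-zero polynomials, each of weight at most $K$. \end{definition}

The coefficients are arbitrary real numbers. A polynomial of degree $k$ has weight at most $k(k+1)/2$, and a form of degree $k$ minus a constant has weight $k$.

\begin{theorem} \label{main} Let $\|\cdot\|$ be a norm on $\R^d$ satisfying one of the following conditions.

(i) It is strictly convex and has weight at most $d-1$.

(ii) It is the norm $\|\cdot\|_p$ with $p=k/b$, where $k>b \ge 1$ are integers, and $d \ge k^2+k+2$.

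Then for every non-empty $D \subset (0,\infty)$,
$$ \chi_D=\chi^m_D \qquad \text{and} \qquad \overline{\alpha}_D=m_D. $$
Moreover, the supremum defining $m_D$ is attained. \end{theorem}

\begin{corollary} \label{examples} Let $p \ge 2$ be an integer and let $d \ge p+1$. Then the conclusions of Theorem \ref{main} hold for $\ell_p^d$, and for every $d$-dimensional subspace of $\ell_p^n$. If $p$ is even, they hold for every $d$-dimensional subspace of $L_p$.

They also hold for every strictly convex norm whose unit sphere lies in a hypersurface of degree $k$, provided that $d>k(k+1)/2$. \end{corollary}

Thus the cubic norm is covered from dimension four on. By the de Bruijn--Erd\H{o}s theorem, every finite lower bound for $\chi^m_D$ in these spaces is witnessed by a finite graph. The case $p=2$ shows that the restrictions on $D$ in Theorem \ref{davies} can be dropped.

\subsection{Sets of distances that can be forbidden with finitely many colours}

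Since $D$ is arbitrary in Theorem \ref{main}, we can decide exactly when $\chi_D$ is finite.

\begin{corollary} \label{finite} Under condition (i) or (ii), $\chi_D<\infty$ if and only if $\inf D>0$ and $\sup D<\infty$.

Furthermore, in every finite colouring of $\R^d$, measurable or not, there is one colour class that realizes all sufficiently small and all sufficiently large distances. \end{corollary}

In particular, infinitely many colours are needed to forbid the odd distances, the prime distances, or an unbounded set of algebraically independent distances.

\begin{remark} The examples of the introduction show that neither strict convexity nor the algebraic hypothesis can be removed from (i). We do not know whether the restrictions on the dimension are necessary. In particular, we do not treat $\ell_p^d$ for $d \le p$, nor for irrational $p$. \end{remark}

\begin{remark} Our outer scheme is to pass to an invariant random colouring, project onto continuous vectors, and repair a null set. This scheme is not new; compare \cite{Hyp26} and \cite{KKV26}, and see \cite{FKW90} for the ergodic viewpoint. The new ingredient is Theorem \ref{key}, which averages away discontinuous characters on a sphere without using any symmetry. In case (i), rotations are replaced by families of planes on which the defining polynomial has the same restriction. In case (ii), they are replaced by the solutions of a Vinogradov system. \end{remark}

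\section{Fourier analytic preliminaries and notation}

We write $|x|$ for the Euclidean length of $x \in \R^d$, $e_1, \dots, e_d$ for the standard basis, and $e(\theta)=e^{2\pi i \theta}$. A \emph{representation} of $\R^d$ is a homomorphism $\pi$ from $\R^d$ to the unitary group of a complex Hilbert space ${\mathcal H}$. A \emph{character} is a homomorphism from $\R^d$ to the unit circle. Neither is assumed to be continuous or measurable.

Fix a representation $\pi$. For a linear subspace $E \subset \R^d$, the vectors $f \in {\mathcal H}$ for which $x \mapsto \pi(x)f$ is continuous on $E$ form a closed invariant subspace ${\mathcal H}_E$. Let $P_E$ be the orthogonal projection onto it. This projection commutes with every $\pi(x)$. It therefore preserves each ${\mathcal H}_{E'}$, and so commutes with $P_{E'}$. Since ${\mathcal H}_E \cap {\mathcal H}_{E'}={\mathcal H}_{E+E'}$, we get
\begin{equation} \label{product} P_EP_{E'}=P_{E+E'}. \end{equation}
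We abbreviate $P=P_{\R^d}$ and $P_v=P_{\R v}$.

The first lemma is a case of the decomposition of de Leeuw and Glicksberg (\cite{dLG65}). We include the short proof.

\begin{lemma} \label{dlg} For every $f \in {\mathcal H}$ and $\eta>0$, the vector $Pf$ lies in the closed convex hull $K_\eta$ of $\{\pi(x)f: |x|<\eta\}$. \end{lemma}

\begin{proof} Since $\pi(x)Pf \to Pf$ as $x \to 0$, it is enough to treat $f-Pf$. So assume that $Pf=0$. Let $f_\eta$ be the element of least norm in $K_\eta$. Its norm $\rho(\eta)$ increases to a limit $\rho$ as $\eta \to 0$, and
$$ \hn{g-f_\eta}^2 \le \hn{g}^2-\rho(\eta)^2 \qquad \text{for all } g \in K_\eta. $$
Hence $f_\eta$ converges to a vector $f_0$ of norm $\rho$, which lies in every $K_\eta$. If $|x|<\eta$, then both $f_0$ and $\pi(x)f_0$ lie in $K_{2\eta}$, so
$$ \hn{\pi(x)f_0-f_0} \le 2\sqrt{\rho^2-\rho(2\eta)^2}. $$
This tends to $0$ with $\eta$, so $f_0=Pf_0$. But $P$ vanishes on $K_\eta$, and therefore $f_0=0$. \end{proof}

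\begin{lemma} \label{lines} Let $(v_j,f_j)$ be finitely many pairs in $\R^d \times {\mathcal H}$ with $P_{v_j}f_j=0$. For every non-empty open interval $I$ and every $\epsilon>0$ there is a random variable $\tau$, taking finitely many values, all in $I$, such that
$$ \hn{\E \, \pi(\tau v_j)f_j}<\epsilon \qquad \text{for all } j. $$ \end{lemma}

\begin{proof} Consider the representation $t \mapsto \bigoplus_j \pi(tv_j)$ of $\R$. The continuous part of $\bigoplus_j f_j$ is $\bigoplus_j P_{v_j}f_j=0$, so Lemma \ref{dlg} gives the claim when $0 \in I$. Adding a constant to $\tau$ does not change the norms in question. \end{proof}

The next lemma says that discontinuity is visible along almost every line.

\begin{lemma} \label{generic} Let $W \ne \{0\}$ be a subspace of $\R^d$, and suppose that $P_Wf=0$. Then
$$ \sum_E \hn{P_Ef}^2 \le \hn{f}^2, $$
where $E$ runs over the linear hyperplanes of $W$. Furthermore, $P_vf=0$ for all $v \in W$ outside a countable union of such hyperplanes. \end{lemma}

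\begin{proof} Let $0 \le j<\dim W$, and suppose that $P_Eg=0$ for every subspace $E \subset W$ of dimension $j+1$. If $E$ and $E'$ are distinct subspaces of $W$ of dimension $j$, then $P_EP_{E'}g=0$ by (\ref{product}). So the vectors $P_Eg$ with $\dim E=j$ are pairwise orthogonal. As $\langle g,P_Eg \rangle=\hn{P_Eg}^2$, Bessel's inequality gives
\begin{equation} \label{bessel} \sum_{E \subset W, \ \dim E=j} \hn{P_Eg}^2 \le \hn{g}^2. \end{equation}

We show by induction on $j$ that $\{v \in W: P_vg \ne 0\}$ is covered by countably many subspaces of dimension at most $j$. This is clear for $j=0$. For $j \ge 1$, only countably many subspaces $E_1,E_2,\dots$ contribute to (\ref{bessel}). The vector $g'=g-\sum_l P_{E_l}g$ satisfies $P_Eg'=0$ for every $E \subset W$ of dimension $j$, so the induction hypothesis applies to it. If $v \in W$ lies in no $E_l$, then $P_vP_{E_l}g=0$ for all $l$, and so $P_vg=P_vg'$. This closes the induction. The lemma is the case $g=f$, $j=\dim W-1$. \end{proof}

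\section{Proof of Theorem \ref{main}}

Everything rests on the following statement, which is proved in the next two sections.

\begin{theorem} \label{key} Suppose that the norm satisfies condition (i) or condition (ii) of Theorem \ref{main}. Let $\pi$ be a representation of $\R^d$, let $f \in {\mathcal H}$, and let ${\mathcal K}(f)$ be the closed convex hull of $\{\pi(x)f: x \in S\}$. Then
$$ \pi(s)Pf \in {\mathcal K}(f) \qquad \text{for every } s \in S. $$ \end{theorem}

When $\pi$ is a single discontinuous character, this says that there are finitely supported probability measures on $S$ whose Fourier transforms at that character are arbitrarily small.

Put $\Omega=\{y \in \R^d: \|y\| \in D\}$. We say that a measurable set $A$ \emph{almost avoids} $D$ if $A \cap (A-y)$ is a null set for each $y \in \Omega$.

\begin{lemma} \label{sample} Let $\R^d$ act by measure preserving maps on a probability space $(X,\mu)$, with no continuity assumed, and let $\pi$ be the associated representation on $L^2(\mu)$. Let $f_1,\dots,f_J$ be indicator functions such that $\langle \pi(y)f_j,f_j \rangle=0$ for all $y \in \Omega$ and all $j$. Then there are measurable functions $G_j: \R^d \times X \to [0,1]$ with the following properties.

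(a) For every $x$ we have $\int G_j(x,\omega) \, d\mu(\omega)=\int f_j \, d\mu$.

(b) If $\sum_j f_j=1$, then $\sum_j G_j=1$ almost everywhere.

(c) For almost every $\omega$, each of the sets $A_j(\omega)=\{x: G_j(x,\omega)>0\}$ almost avoids $D$. \end{lemma}

\begin{proof} Let $g_j=Pf_j$. By Lemma \ref{dlg}, $0 \le g_j \le 1$ and $\int g_j \, d\mu=\int f_j \, d\mu$. If $\sum_j f_j=1$, then $\sum_j g_j=P1=1$.

Let $y=ts$ with $t \in D$ and $s \in S$. The representation $x \mapsto \pi(tx)$ has the same projection $P$ as $\pi$. Applying Theorem \ref{key} to it, we see that $\pi(y)g_j$ is a limit of convex combinations of vectors orthogonal to $f_j$. Since $\pi(y)g_j$ is in the range of $P$,
\begin{equation} \label{zero} \langle \pi(y)g_j,g_j \rangle=\langle \pi(y)g_j,f_j \rangle=0. \end{equation}

The map $x \mapsto \pi(x)g_j$ is uniformly continuous from $\R^d$ to $L^2(\mu)$. For each $n$, freeze it on the cells of a grid that is so fine that the error in $L^2(\mu)$ is at most $2^{-n}$ at every $x$. This gives a sequence of measurable functions $\R^d \times X \to [0,1]$, and we let $G_j$ be its upper limit. For every $x$ we have $G_j(x,\cdot)=\pi(x)g_j$ almost everywhere, so (a) and (b) hold.

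By (\ref{zero}), non-negativity and Fubini's theorem, for each $y \in \Omega$ we have $G_j(x,\omega)G_j(x+y,\omega)=0$ for almost every $(x,\omega)$. Thus for almost every $\omega$ the set $A=A_j(\omega)$ satisfies $|A \cap (A-y)|=0$ for all $y$ in a fixed countable dense subset of $\Omega$. The function $y \mapsto |A \cap (A-y) \cap [-R,R]^d|$ is continuous for each $R$, so the same is true for all $y \in \Omega$. \end{proof}

Null sets are dealt with by the standard construction of a translation invariant lifting (see \cite{IT67}).

\begin{lemma} \label{lifting} To each measurable set $A \subset \R^d$ one can assign a set $A^*$, differing from $A$ by a null set, with the following properties. If $A$ almost avoids $D$, then $A^*$ avoids $D$. If $A_1,\dots,A_J$ cover almost all of $\R^d$, then $A_1^*,\dots,A_J^*$ cover $\R^d$. \end{lemma}

\begin{proof} The measurable sets of density $1$ at the origin are non-empty and closed under finite intersections, so they belong to some ultrafilter ${\mathcal U}$ on $\R^d$. Put $A^*=\{x: A-x \in {\mathcal U}\}$. This set contains every density point of $A$ and no density point of its complement. By the Lebesgue density theorem it differs from $A$ by a null set.

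If $x$ and $x+y$ lie in $A^*$, then $(A \cap (A-y))-x$ belongs to ${\mathcal U}$, and hence is not null. If $\bigcup_j A_j$ has null complement, then $\bigcup_j (A_j-x) \in {\mathcal U}$ for every $x$, so one of the sets $A_j-x$ belongs to ${\mathcal U}$. \end{proof}

We can now reverse the inequalities (\ref{trivial}). Suppose that $\chi_D=J<\infty$. The colourings whose classes avoid $D$ form a non-empty, compact, translation invariant set $X \subset \{1,\dots,J\}^{\R^d}$. By the Markov--Kakutani theorem, $X$ carries an invariant Radon probability measure $\mu$. Apply Lemma \ref{sample} with $f_j$ the indicator of $\{\omega: \omega(0)=j\}$. For almost every $\omega$, the sets $A_j(\omega)$ almost avoid $D$ and cover almost all of $\R^d$. Lemma \ref{lifting} then gives $\chi^m_D \le J$.

For the densities, let $X \subset \{0,1\}^{\R^d}$ be the compact space of all sets avoiding $D$. The discrete group $\R^d$ is abelian, so it has a F{\o}lner net of finite sets $V$. Each $V$ has a subset $B_V$ avoiding $D$ with $\# B_V \ge \overline{\alpha}_D \cdot \# V$. Let $\mu$ be a weak-$*$ cluster point of the measures
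$$ \frac{1}{\# V} \sum_{x \in V} \delta_{B_V-x}. $$
Then $\mu$ is invariant, and the indicator $f_1$ of the clopen set $\{\omega: 0 \in \omega\}$ has integral at least $\overline{\alpha}_D$. Apply Lemma \ref{sample} with $J=1$. By (a) and Fatou's lemma for bounded functions, with $R$ running through the integers,
$$ \int_X \limsup_{R \to \infty} \frac{1}{(2R)^d} \int_{[-R,R]^d} G_1(x,\omega) \, dx \, d\mu(\omega) \ge \overline{\alpha}_D. $$
As $G_1 \le 1$, there is an $\omega$ for which $A_1(\omega)$ almost avoids $D$ and has upper density at least $\overline{\alpha}_D$. The set $A_1(\omega)^*$ has the same upper density and avoids $D$. Hence $m_D=\overline{\alpha}_D$, and the supremum is attained. It remains to prove Theorem \ref{key}.

\section{Proof of the first part of Theorem \ref{key}}

Assume condition (i), and normalize so that $\hn{f} \le 1$. The map $s \mapsto \pi(s)Pf$ is continuous and ${\mathcal K}(f)$ is closed. It is therefore enough to show that every non-empty relatively open set $U \subset S$ contains a point $a$ with
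\begin{equation} \label{goal} \pi(a)Pf \in {\mathcal K}(f). \end{equation}

\subsection{A smooth piece of the sphere}

After shrinking $U$, we may assume that some non-zero polynomial of weight at most $d-1$ vanishes on $U$. Let $F$ be such a polynomial of least degree. Differentiation does not increase the weight, so $\nabla F$ does not vanish identically on $U$. Shrink $U$ again so that $\nabla F \ne 0$ on $U$.

Now $U$ is a topological manifold of dimension $d-1$ contained in the smooth hypersurface $\{F=0, \ \nabla F \ne 0\}$. By invariance of domain it is open in that hypersurface. Consequently, every zero of $F$ that is close enough to a given point of $U$ belongs to $U$.

For any $c \ne 0$, the function $c \cdot \nabla F$ does not vanish identically on $U$. Otherwise the constant vector field $c$ would be tangent to $U$, and its integral curves would be line segments in $S$. This is the only use we make of strict convexity.

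\subsection{A minimal subspace}

For $a,c \in \R^d$, define a linear map $L_{a,c}$ from $\R^d$ to the polynomials in two variables $\xi,\zeta$ by
$$ L_{a,c}(u)=u \cdot \nabla F(\xi a+\zeta c). $$
The homogeneous part of $F$ of degree $j$ contributes a binary form of degree $j-1$, which has $j$ coefficients. So the rank of $L_{a,c}$ is at most the weight of $F$, and $L_{a,c}$ is never injective.

Call a subspace $W \subset \R^d$ \emph{admissible} if $L_{a,c}$ fails to be injective on $W$ for every $a \in \R^d$ and every $c \in W$. We have just seen that $\R^d$ is admissible, while $\{0\}$ is not. Fix an admissible subspace $W$ of least dimension.

\begin{lemma} \label{minimal} Let $E$ be a linear hyperplane of $W$. Then $L_{a,c}$ is injective on $E$ for almost every $(a,c) \in \R^d \times W$. \end{lemma}

\begin{proof} There is nothing to prove if $E=\{0\}$. Otherwise, since $E$ is not admissible, $L_{a,c}$ is injective on $E$ for some $(a,c)$ in $\R^d \times E \subset \R^d \times W$. So some minor of order $\dim E$ of the restriction of $L_{a,c}$ to $E$ is a non-zero polynomial on $\R^d \times W$. Its zero set is null. \end{proof}

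Decompose
$$ f=f_1+f_2+Pf, \qquad \text{where} \quad f_1=f-P_Wf, \quad f_2=P_Wf-Pf. $$
Then $P_Wf_1=0$, $P_Wf_2=f_2$ and $Pf_2=0$. By Lemma \ref{generic} there is a non-empty countable family of linear hyperplanes $E_1,E_2,\dots$ of $W$ such that
\begin{equation} \label{bad} P_vf_1=0 \qquad \text{for all } v \in W \setminus \bigcup_l E_l. \end{equation}
The same lemma, applied in $\R^d$, shows that $P_vf_2=0$ for almost every $v \in \R^d$.

\begin{lemma} \label{choice} There are $a \in U$ and $c \in W$ such that $c \cdot \nabla F(a) \ne 0$, $P_af_2=0$, and $L_{a,c}$ is injective on every $E_l$. \end{lemma}

\begin{proof} Take $c_0 \in W \setminus \{0\}$, and $a_0 \in U$ with $c_0 \cdot \nabla F(a_0) \ne 0$. By Lemma \ref{minimal} there are pairs $(a',c) \in \R^d \times W$, arbitrarily close to $(a_0,c_0)$, such that $P_{a'}f_2=0$ and $L_{a',c}$ is injective on every $E_l$. If the pair is close enough, the implicit function theorem gives a small $t$ such that $a=a'+tc$ lies in $U$ and $c \cdot \nabla F(a) \ne 0$.

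The polynomial $L_{a,c}(u)$ is obtained from $L_{a',c}(u)$ by the substitution $\zeta \mapsto \zeta+t\xi$, so the two maps have the same kernel. Finally, $\R a+W=\R a'+W$, so (\ref{product}) gives
$$ P_af_2=P_aP_Wf_2=P_{a'}P_Wf_2=P_{a'}f_2=0. $$ \end{proof}

We fix $a$ and $c$ as in the lemma.

\subsection{Planes on which $F$ has the same restriction}

\begin{lemma} \label{planes} For every $n$ there are arbitrarily small vectors $w_1,\dots,w_n \in W$ such that
\begin{equation} \label{same} F(\xi(a+w_i)+\zeta c)=F(\xi a+\zeta c) \qquad \text{for all } \xi,\zeta \in \R \text{ and all } i, \end{equation}
and $P_{w_i-w_j}f_1=0$ whenever $i \ne j$. \end{lemma}

\begin{proof} Let $\Phi$ be the map sending $w \in W$ to the polynomial $F(\xi(a+w)+\zeta c)$. It is a polynomial map between finite-dimensional spaces, and its derivative at $w$ is
$$ u \mapsto \xi L_{a+w,c}(u), \qquad u \in W. $$
Since $W$ is admissible and $c \in W$, this derivative has rank at most $\dim W-1$ for every $w$. At $w=0$ it is injective on $E_1$. Its rank is therefore exactly $\dim W-1$ in a neighbourhood of $0$.

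By the analytic constant rank theorem, the level set of $\Phi$ through $0$ contains a real analytic arc $w(t)$, $|t|<1$, with $w(0)=0$ and $w'(0) \ne 0$. The vector $w'(0)$ is in the kernel of $L_{a,c}$, so it lies in no $E_l$. Let $\phi_l$ be a linear functional on $W$ with kernel $E_l$. Then $\phi_l(w(t))$ is a non-constant analytic function, and it takes each value at most countably often.

We may thus choose arbitrarily small $t_1,\dots,t_n$ one after another, avoiding a countable set at each step, so that $\phi_l(w(t_i)) \ne \phi_l(w(t_j))$ for all $l$ and all $i \ne j$. By (\ref{bad}), the vectors $w_i=w(t_i)$ have the required properties. \end{proof}

We now prove (\ref{goal}). Since $F(a)=0$ and $c \cdot \nabla F(a) \ne 0$, there is a continuous function $\gamma$, defined near $1$, such that $\gamma(1)=0$ and $F(\tau a+\gamma(\tau)c)=0$. By (\ref{same}), this one correction serves for all $n$ planes at once: the points
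$$ x_i(\tau)=\tau(a+w_i)+\gamma(\tau)c, \qquad 1 \le i \le n, $$
are all zeros of $F$.

Let $\epsilon>0$ and fix $n \ge \epsilon^{-2}$. Take the $w_i$ small enough, and an open interval $I$ around $1$ short enough, that for all $\tau \in I$ and all $i$ we have $x_i(\tau) \in U$ and
\begin{equation} \label{close} \hn{\pi(x_i(\tau))Pf-\pi(a)Pf}<\epsilon, \qquad \hn{\pi(x_i(\tau))f_2-\pi(\tau a)f_2}<\epsilon. \end{equation}
The second inequality can be arranged because $f_2 \in {\mathcal H}_W$ and $x_i(\tau)-\tau a$ is a small vector in $W$.

Lemma \ref{lines} gives a random $\tau \in I$, with finitely many values, such that
\begin{equation} \label{random} \hn{\E \, \pi(\tau a)f_2}<\epsilon \qquad \text{and} \qquad \hn{\E \, \pi(\tau(w_i-w_j))f_1}<\epsilon^2 \quad \text{for } i \ne j. \end{equation}
Put
$$ T=\E \, \frac{1}{n} \sum_{i=1}^n \pi(x_i(\tau)), $$
so that $Tf \in {\mathcal K}(f)$. From (\ref{close}) and (\ref{random}) we get
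$$ \hn{TPf-\pi(a)Pf} \le \epsilon \qquad \text{and} \qquad \hn{Tf_2} \le 2\epsilon. $$
For $f_1$, observe that $x_i(\tau)-x_j(\tau)=\tau(w_i-w_j)$ does not involve the non-linear term $\gamma(\tau)$. By the Cauchy--Schwarz inequality,
$$ \hn{Tf_1}^2 \le \E \hn{\frac{1}{n} \sum_{i=1}^n \pi(x_i(\tau))f_1}^2=\frac{1}{n^2} \sum_{i,j} \big\langle \E \, \pi(\tau(w_i-w_j))f_1,f_1 \big\rangle \le \frac{1}{n}+\epsilon^2 \le 2\epsilon^2. $$
Altogether $\hn{Tf-\pi(a)Pf} \le 5\epsilon$. Since $\epsilon$ is arbitrary, (\ref{goal}) follows.

\section{Proof of the second part of Theorem \ref{key}}

Assume condition (ii). Put $\sigma=k(k+1)/2$, so that $d \ge 2\sigma+2$. We need two results on exponential sums. The first is Weyl's inequality in the form that controls all coefficients. It follows from (\cite{GT12}, Proposition 4.3), on multiplying the integer obtained there by $k!$.

\begin{theorem} \label{weyl} There is $C=C(k) \ge 1$ with the following property. Let $H$ be a positive integer, let $0<\delta<\frac{1}{2}$, and let $\lambda_0,\dots,\lambda_k$ be real numbers with
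$$ \Big| \sum_{m=1}^H e(\lambda_0+\lambda_1m+\dots+\lambda_km^k) \Big| \ge \delta H. $$
Then there is an integer $1 \le r \le \delta^{-C}$ such that $\dist(r\lambda_j,\Z) \le \delta^{-C}H^{-j}$ for $1 \le j \le k$. \end{theorem}

The second is the sharp form of Vinogradov's mean value theorem, due to Bourgain, Demeter and Guth (\cite{BDG16}) and to Wooley (\cite{Wo16}, \cite{Wo19}).

\begin{theorem} \label{vinogradov} For every $\epsilon>0$, the number of solutions of
$$ m_1^j+\dots+m_\sigma^j=m_{\sigma+1}^j+\dots+m_{2\sigma}^j, \qquad 1 \le j \le k, $$
in integers $1 \le m_i \le H$ is $O_{k,\epsilon}(H^{\sigma+\epsilon})$. \end{theorem}

\subsection{A cluster of points on the sphere}

Let $q=(q_1,\dots,q_d)$ be a vector of positive integers with sum $Q$, and put
$$ s_q=\Big( (q_1/Q)^{\frac{1}{p}},\dots,(q_d/Q)^{\frac{1}{p}} \Big) \in S, \qquad v_i=q_i \, q_1^{\frac{1}{p}}e_1-q_1 \, q_i^{\frac{1}{p}}e_i \quad (2 \le i \le d). $$
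The vectors $v_i$ span the hyperplane $E_q$ with normal vector $\big(q_1^{1-1/p},\dots,q_d^{1-1/p}\big)$. Since $p>1$, distinct points $s_q$ give distinct hyperplanes $E_q$.

Let $H$ be a large integer. For $n \in \{1,\dots,H\}^d$ define $N(n)=(N_1,\dots,N_k)$ by
$$ N_j=q_1n_1^j+\dots+q_dn_d^j. $$
This vector takes at most $Q^kH^\sigma$ values. For $0<h<Q^{-1/k}H^{-1}$, let $\gamma=\gamma(N,h)$ be the unique positive root of
$$ Q\gamma^k+\sum_{j=1}^k \binom{k}{j} \gamma^{k-j}h^jN_j=1. $$
When $N=N(n)$, the left-hand side equals $\sum_i q_i(\gamma+hn_i)^k$. As $bp=k$, the point
$$ x(n,h)=\sum_{i=1}^d q_i^{\frac{1}{p}} \big(\gamma(N(n),h)+hn_i\big)^b e_i $$
lies on $S$. For fixed $H$ we have $x(n,h) \to s_q$ as $h \to 0$.

The Fourier transform of this cluster at a character $\psi$ is
$$ M_h(\psi)=H^{-d} \sum_{n \in \{1,\dots,H\}^d} \psi(x(n,h)). $$
Let $\mathfrak{M}$ be the set of points $e(\theta)$ such that $\dist(r\theta,\Z) \le QH^{-3/5}$ for some integer $1 \le r \le H^{2/5}$. It is a finite union of closed arcs, of normalized measure at most $2QH^{-1/5}$.

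\begin{lemma} \label{decay} There are $\kappa=\kappa(k)>0$ and $C_1=C_1(k,q)$ such that the following holds for all $H$ that are large in terms of $k$, all $h$ as above, and all characters $\psi$. If $\psi(h^bv_i) \notin \mathfrak{M}$ for some $2 \le i \le d$, then
$$ |M_h(\psi)| \le C_1H^{-\kappa}. $$ \end{lemma}

\begin{proof} Fix a value of $N$, and with it $\gamma=\gamma(N,h)$. Since $\psi$ is a homomorphism, the binomial theorem gives real polynomials $\phi_1,\dots,\phi_d$ of degree at most $b$ such that
$$ \psi\Big(q_l^{\frac{1}{p}}(\gamma+hm)^be_l\Big)=e(\phi_l(m)) \qquad \text{for all } m \in \Z, $$
and such that the coefficient $\theta_l$ of $m^b$ in $\phi_l$ satisfies $e(\theta_l)=\psi\big(q_l^{1/p}h^be_l\big)$. In particular,
\begin{equation} \label{leading} e(q_i\theta_1-q_1\theta_i)=\psi(h^bv_i). \end{equation}
By orthogonality,
\begin{equation} \label{circle} \sum_{\{n: N(n)=N\}} \psi(x(n,h))=\int_{[0,1]^k} e(-\beta \cdot N) \prod_{l=1}^d R_l(\beta) \, d\beta, \end{equation}
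where
$$ R_l(\beta)=\sum_{m=1}^H e\big(\phi_l(m)+q_l(\beta_1m+\dots+\beta_km^k)\big). $$

Let $\delta=H^{-1/(5C)}$, with $C$ as in Theorem \ref{weyl}. We claim that
\begin{equation} \label{pair} |R_1(\beta)R_i(\beta)| \le \delta H^2 \qquad \text{for every } \beta. \end{equation}
If not, both sums have modulus at least $\delta H$. Theorem \ref{weyl}, applied to the coefficient of $m^b$, gives positive integers $r_1,r_i \le H^{1/5}$ such that
$$ \dist\big(r_l(\theta_l+q_l\beta_b),\Z\big) \le H^{-4/5} \qquad \text{for } l=1,i. $$
The variable $\beta_b$ cancels in the combination $q_i(\theta_1+q_1\beta_b)-q_1(\theta_i+q_i\beta_b)$. Therefore
$$ \dist\big(r_1r_i(q_i\theta_1-q_1\theta_i),\Z\big) \le (q_1+q_i)H^{-3/5}. $$
By (\ref{leading}) this puts $\psi(h^bv_i)$ in $\mathfrak{M}$, contrary to the assumption. This proves (\ref{pair}).

Since $q_l$ is a non-zero integer, orthogonality bounds $\int |R_l|^{2\sigma} d\beta$ by the number of solutions counted in Theorem \ref{vinogradov}. In (\ref{circle}), apply (\ref{pair}) to two of the factors, H\"older's inequality to $2\sigma$ of the others, and the trivial bound to the rest. The integral is at most a constant, depending on $k$ and $\epsilon$, times
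$$ \delta H^2 \cdot H^{\sigma+\epsilon} \cdot H^{d-2-2\sigma}=\delta H^{d-\sigma+\epsilon}. $$
Sum over the at most $Q^kH^\sigma$ values of $N$, divide by $H^d$, and take $\epsilon=\kappa=1/(10C)$. \end{proof}

\subsection{Averaging over the scale}

Let $s \in S$, $\hn{f} \le 1$ and $\epsilon>0$. Changes of sign of the coordinates preserve $S$, and composing $\pi$ with one of them does not change $P$. So we may assume that the coordinates of $s$ are non-negative. Choose $\eta>0$ such that
\begin{equation} \label{near} \hn{\pi(x)Pf-\pi(s)Pf}<\epsilon \qquad \text{whenever } |x-s|<\eta. \end{equation}

Let $g=f-Pf$. Infinitely many distinct points $s_q$ satisfy $|s_q-s|<\eta$. By the first part of Lemma \ref{generic}, one of them has $\hn{P_{E_q}g}<\epsilon$. Fix this $q$. Since $P_{E_q}=P_{v_2} \cdots P_{v_d}$, we can write
\begin{equation} \label{split} f=Pf+P_{E_q}g+\sum_{i=2}^d g_i, \qquad g_i=(1-P_{v_i})P_{v_2} \cdots P_{v_{i-1}}g. \end{equation}
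Here $\hn{g_i} \le 1$ and $P_{v_i}g_i=0$.

By Bochner's theorem for the discrete group $\R^d$, there is a positive measure $\nu_i$ of mass at most $1$, on the compact group of all characters, such that $\langle \pi(x)g_i,g_i \rangle=\int \psi(x) \, d\nu_i(\psi)$ for all $x$. Put
$$ T_h=H^{-d} \sum_{n \in \{1,\dots,H\}^d} \pi(x(n,h)), \qquad \text{so that} \qquad \hn{T_hg_i}^2=\int |M_h(\psi)|^2 \, d\nu_i(\psi). $$

Choose a real trigonometric polynomial $\Theta(z)=\sum_r c_rz^r$ that majorizes the indicator of $\mathfrak{M}$ on the unit circle and has $c_0 \le 3QH^{-1/5}$. By Lemma \ref{decay} and the trivial bound $|M_h| \le 1$,
$$ |M_h(\psi)|^2 \le C_1^2H^{-2\kappa}+\Theta\big(\psi(h^bv_i)\big) \qquad \text{for every } \psi. $$
Integrating against $\nu_i$, we obtain
\begin{equation} \label{majorant} \hn{T_hg_i}^2 \le C_1^2H^{-2\kappa}+3QH^{-1/5}+\sum_{r \ne 0} c_r \big\langle \pi(h^brv_i)g_i,g_i \big\rangle. \end{equation}

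Fix $H$ so large that the first two terms add up to less than $\epsilon^2/2$. Then fix $h_0>0$ so that, for $0<h<h_0$, all the points $x(n,h)$ are defined and satisfy $|x(n,h)-s|<\eta$. Apply Lemma \ref{lines} to the finitely many pairs $(rv_i,g_i)$ with $r \ne 0$ and $c_r \ne 0$, on the interval $(0,h_0^b)$, and put $h=\tau^{1/b}$. We obtain a random $h$, with finitely many values, for which the last sum in (\ref{majorant}) has expectation less than $\epsilon^2/2$ for every $i$.

Let $T=\E \, T_h$. Then $Tf \in {\mathcal K}(f)$, and $\hn{Tg_i}^2 \le \E \hn{T_hg_i}^2<\epsilon^2$ for every $i$. By (\ref{near}) and (\ref{split}),
$$ \hn{Tf-\pi(s)Pf} \le \epsilon+\epsilon+(d-1)\epsilon. $$
Letting $\epsilon \to 0$ finishes the proof of Theorem \ref{key}, and with it the proof of Theorem \ref{main}.

\section{Proof of Corollary \ref{examples} and Corollary \ref{finite}}

The subspaces of $\ell_p^n$ and $L_p$ in Corollary \ref{examples} are strictly convex, since $1<p<\infty$. On a subspace of $\ell_p^n$ the coordinates are linear forms $y_1,\dots,y_n$, and the unit sphere is covered by the zero sets of the polynomials $\pm y_1^p \pm \dots \pm y_n^p-1$. On a subspace of $L_p$ with $p$ even, $\|x\|^p$ is itself a form of degree $p$. In both cases the weight is at most $p \le d-1$. A polynomial of degree $k$ has weight at most $k(k+1)/2$. So condition (i) holds in every case.

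We turn to Corollary \ref{finite}. Suppose first that $\inf D>0$ and $\sup D<\infty$. Tile $\R^d$ by a grid of half-open cubes of diameter less than $\inf D$, and colour each cube by its position in the grid modulo a large integer. Distinct cubes of the same colour are then more than $\sup D$ apart, so $\chi_D<\infty$.

Suppose next that $\inf D=0$ or $\sup D=\infty$. Then $m_D=0$, by Steinhaus' theorem in the first case and by Theorem \ref{kolountzakis} in the second. Theorem \ref{main} gives $\overline{\alpha}_D=0$. Since $\overline{\alpha}_D \ge 1/\chi_D$, it follows that $\chi_D=\infty$.

Finally, let $A_1,\dots,A_J$ cover $\R^d$, and suppose that each $A_j$ avoids a set $D_j$ with $\inf D_j=0$ or $\sup D_j=\infty$. Since $\overline{\alpha}_{D_j}=0$, there is a finite set $V_j$ such that every translate of $V_j$ has fewer than $\# V_j/J$ points in $A_j$. Choose $z_j \in V_j$ uniformly and independently. Conditioning on all the variables except $z_j$, we see that $z_1+\dots+z_J$ lies in $A_j$ with probability less than $1/J$. This holds for every $j$, which is impossible because the sets $A_j$ cover $\R^d$. So some $A_j$ realizes all sufficiently small and all sufficiently large distances.

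\newpage

\end{document}
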